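# A uniqueness theorem for the differential cross section at fixed energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Schrödinger equation in $\mathbb R^3$ at one positive energy. The potential is bounded, possibly absorbing, and otherwise arbitrary in a ball. Outside the ball it has an unknown inverse-power tail, for example of polarization or van der Waals type. We prove that, once the sign of the tail is fixed, the modulus of the scattering amplitude for directions in any open set determines the complex amplitude up to the factor produced by a translation. Consequently, the cross section determines the potential up to translation. The part of the holographic reference wave is played by a logarithmic term which unitarity forces on the amplitude in the forward direction.

## 1. Introduction

Our starting point is the equation
$$-\Delta\psi+v(x)\psi=\kappa^2\psi,\qquad x\in\mathbb R^3,\quad \kappa>0,\tag{1.1}$$
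where $\kappa$ is fixed and
$$v\in L^\infty(\mathbb R^3),\qquad \operatorname{Im}v\le0,\qquad v(x)=G\Big(\frac{x}{|x|^2},\frac1{|x|}\Big)\ \text{ for large }|x|.\tag{1.2}$$
Here $G$ is real-valued and real-analytic near $0\in\mathbb R^4$, with $G(0)=0$ and $\nabla G(0)=0$. These potentials form a translation-invariant class, which we denote by $\mathcal V$. For large $|x|$ they are given by convergent series
$$v(x)=\sum_{j\ge2}|x|^{-j}\,Y_j(x/|x|),\tag{1.3}$$
where the $Y_j$ are real polynomials on the unit sphere $\mathbb S^2$. We call (1.3) the *tail* of $v$, and denote its first non-zero term by $v^0$.

Let $\mathcal V_0$ consist of those $v\in\mathcal V$ for which
$$v^0(x)=|x|^{-\rho}\,Y(x/|x|),\qquad Y\not\equiv0\ \text{ is even},\qquad \deg Y\le\rho-2.\tag{1.4}$$
This includes all tails beginning with $c|x|^{-\rho}$, where $c\ne0$ and $\rho=2,3,\dots$. It also includes the anisotropic polarization ($\rho=4$) and van der Waals ($\rho=6$) tails of atomic and molecular physics.

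Let $f(\theta,\omega)$, $\theta,\omega\in\mathbb S^2$, be the scattering amplitude. For sufficiently fast decay of $v$ it is defined by the solutions
$$\psi(x,\omega)=e^{i\kappa\omega x}+\frac{e^{i\kappa|x|}}{|x|}f\Big(\frac x{|x|},\omega\Big)+o(|x|^{-1}).$$
The general definition is recalled in Section 3.

A scattering experiment measures only the differential cross section $|f|^2$. Whether $|f|^2$ determines $f$ and $v$ is the classical phase problem of scattering theory; see [CS, Chapter X], [BB]. Translations cannot be detected, because
$$v(\cdot+y)\quad\text{has the amplitude}\quad e^{i\kappa(\theta-\omega)y}f(\theta,\omega).\tag{1.5}$$

Novikov [N3] proved that a radiation solution of the Helmholtz equation is determined on a ray by the intensity of its sum with a known plane wave of a different direction. He recovers the terms of an asymptotic expansion successively, and then uses analyticity. We carry this scheme over to the cross section, where no known wave is available.

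We show that, in the class $\mathcal V_0$ and at every fixed $\kappa$, the cross section and the sign of $v^0$ determine $f$ and $v$ up to (1.5); see Theorems 2.1 and 2.2. No smallness, symmetry or genericity is required in the bounded region. Theorem 2.3 treats an arbitrary non-zero tail which is known in advance.

The theorems are stated in Section 2. Section 3 collects the tools, and the proofs occupy Sections 4, 5 and the Appendix.

## 2. Main results

Let $\mathcal O$ be any non-empty open subset of $\mathbb S^2$. For potentials $v_1,v_2$ with amplitudes $f_1,f_2$, consider the condition
$$|f_1(\theta,\omega)|=|f_2(\theta,\omega)|\qquad\text{for }\theta,\omega\in\mathcal O,\quad\theta\ne\omega.\tag{2.1}$$

**Theorem 2.1.** *Let $v_1,v_2\in\mathcal V_0$ satisfy (2.1) for one $\kappa>0$. Then $v_2^0=v_1^0$ or $v_2^0=-v_1^0$. In the first case there is $y\in\mathbb R^3$ such that $v_2(x)=v_1(x+y)$ for large $|x|$ and*
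$$f_2(\theta,\omega)=e^{i\kappa(\theta-\omega)y}f_1(\theta,\omega)\qquad\text{for all }\theta,\omega\in\mathbb S^2,\quad \theta\neq\omega.$$

This leads to uniqueness for the potential.

**Theorem 2.2.** *Let $v_1,v_2\in\mathcal V_0$ satisfy (2.1) for one $\kappa>0$, and let $v_2^0\ne-v_1^0$. Then $v_2=v_1(\cdot+y)$ almost everywhere, for some $y\in\mathbb R^3$. In particular, up to translation, at most two potentials in $\mathcal V_0$ have a given cross section, and at most one of them has an attractive tail.*

If the tail is known, then condition (1.4) is not needed. Thus dipole and quadrupole tails are allowed in the next result.

**Theorem 2.3.** *Let $v_1,v_2,v_3\in\mathcal V$ have the same non-zero tail and satisfy (2.1) pairwise, for one $\kappa>0$. Then two of them coincide almost everywhere.*

**Remark 2.1.** The case $v_2^0=-v_1^0$ corresponds to the classical ambiguity $f\to-\overline f$. We do not know whether it actually occurs in $\mathcal V_0$. The tail may be arbitrarily small and of arbitrarily high order, but the proofs give nothing when it vanishes. They involve analytic continuation, and we make no claim about stability.

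Earlier work on $|f|^2$ at fixed energy deals mainly with spherically symmetric scattering without absorption. Newton [Ne] and Martin [M] obtained uniqueness of $f$, up to $f\to-\overline f$, under a smallness condition. Crichton [C] showed that uniqueness fails for general unitary amplitudes. Bounds on the number of solutions, under further hypotheses, are given in [IM], [MR]. With absorption, unitarity alone leaves a continuum of amplitudes [BB]. Recently, Nicoleau [Ni] recovered a class of radial repulsive potentials, in the classically accessible region, from the semiclassical limit of the cross section.

For potentials without symmetry, the global uniqueness theorems known to us use other data. These are near-field intensities [K], [N3], known background scatterers [N2], or superpositions of incident waves [XZZ].

When the complex amplitude is given, the tail is recovered from the forward singularity of $f$ by results of Joshi and Sá Barreto [JS] and of Weder and Yafaev [WY]. The rest of a real potential is then determined by a theorem of Weder [W]. Theorem 2.2 shows that, in $\mathcal V_0$, the phase can be omitted from these data, apart from the translation and the sign.

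The use of a forward singularity as a phase reference is familiar from Coulomb–nuclear interference [B], where the singular amplitude is known. Here it is unknown, and most of the proof is devoted to finding it.

## 3. Preliminaries

By scaling we take $\kappa=1$.

*3.1. Stationary scattering theory.* Let $R_0=(-\Delta-1-i0)^{-1}$, and let $L^2_s$ be the space with norm $\|(1+|x|)^s\phi\|_{L^2}$, where $s=3/4$. Put
$$(\gamma\phi)(\theta)=\int e^{-i\theta x}\phi(x)\,dx,\qquad \theta\in\mathbb S^2.$$
By [A], $\gamma:L^2_s\to L^2(\mathbb S^2)$ is bounded, $\operatorname{Im}R_0=(4\pi)^{-2}\gamma^*\gamma$, and $vR_0$ is compact on $L^2_s$. The results of [A], [Ka] and unique continuation also give the following property.

**(R)** If $\phi\in L^2_s$, $\gamma\phi=0$, and $\psi=R_0\phi$ solves (1.1) outside a ball, then $\psi=0$ outside this ball.

If $(I+vR_0)\phi=0$, then $(4\pi)^{-2}\|\gamma\phi\|^2=\int\operatorname{Im}v\,|R_0\phi|^2\le0$. Hence $\phi=0$, by (R) and unique continuation. We can therefore define
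$$\mathcal F_v=\gamma(I+vR_0)^{-1},\qquad \Psi_v=(I+R_0v)^{-1}\gamma^*,\qquad T=-\frac1{8\pi^2}\,\gamma v\Psi_v .$$
The amplitude $f$ is the kernel of $2\pi T$, and $I+iT$ is the scattering matrix. We use the same letter for an operator and its kernel, and write
$$K''=(K-K^*)/(2i).$$
The definitions give the standard identities
$$\int g\,\Psi_va\,dx=\int_{\mathbb S^2}(\mathcal F_vg)(-\omega)\,a(\omega)\,d\omega,\tag{3.1}$$
$$T_2-T_1=-\frac1{8\pi^2}\,\mathcal F_{v_2}(v_2-v_1)\Psi_{v_1},\tag{3.2}$$
$$T''=\frac12T^*T+\frac1{8\pi^2}\,\Psi_v^*\,|\operatorname{Im}v|\,\Psi_v.\tag{3.3}$$
The last of these is the unitarity relation.

**Lemma 3.1.** *If $v_1,v_2\in\mathcal V$ have the same tail, then the kernel of $T_2-T_1$ is real-analytic on $\mathbb S^2\times\mathbb S^2$. The last term of (3.3) also has a real-analytic kernel.*

The proof is in the Appendix.

*3.2. The principal symbol.* Let $w=|x|^{-\nu-1}W(x/|x|)$, where $\nu\ge1$ and $W$ is a polynomial. Put
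$$Xw(\mu,b)=-\frac12\int_{\mathbb R}w(b+t\mu)\,dt,\qquad \mu\in\mathbb S^2,\quad b\in\mu^\perp\setminus\{0\}.$$
This function is real-analytic in $(\mu,b)$ and homogeneous of degree $-\nu$ in $b$. On the circle $|b|=1$ it is a trigonometric polynomial of degree at most $\deg W$. It is even in $b$ if $W$ is even.

The map $W\mapsto Xw$ is injective. Indeed, its null space is rotation-invariant. If non-zero, it would contain some $W=(x_1+ix_2)^l$. But for this $W$ and $\mu=(0,0,1)$, the function $Xw$ is $(b_1+ib_2)^l$ times a non-zero factor.

We use the following results of [MZ], [JS], [WY].

**(P)** If $v\in\mathcal V$ has a non-zero tail and $v^0$ has degree $-n-1$, then $T$ is a classical pseudodifferential operator on $\mathbb S^2$ of order $-n$, with principal symbol $Xv^0$. If the first non-zero term $w$ of the tail of $v_2-v_1$ has degree $-\nu-1$, then $T_2-T_1$ has order $-\nu$ and principal symbol $Xw$.

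In these references the potentials are smooth and real. Lemma 3.1 extends (P) to $\mathcal V$.

*3.3. Expansions at the diagonal.* Near the diagonal of $\mathbb S^2\times\mathbb S^2$ we use the coordinates
$$\mu=\frac{\theta+\omega}{|\theta+\omega|},\qquad q=\theta-\omega\in\mu^\perp .$$
In these coordinates
$$K^*(\mu,q)=\overline{K(\mu,-q)}.\tag{3.4}$$

For $a(b)$ homogeneous of degree $-\nu$, where $\nu\ge1$ is an integer, let $\widehat a(q)=(2\pi)^{-2}\int_{\mu^\perp} e^{-iqb}a(b)\,db$. The integral is regularized at $b=0$, so $\widehat a$ is defined modulo polynomials. The usual formula for Fourier transforms of homogeneous functions gives, for $a=|b|^{-\nu}e^{ih\varphi}$,
$$\widehat a=\begin{cases}c_{\nu h}\,|q|^{\nu-2}e^{ih\varphi}\log|q|,& \nu-2-|h|\in\{0,2,4,\dots\},\\ c_{\nu h}\,|q|^{\nu-2}e^{ih\varphi},&\text{otherwise.}\end{cases}\tag{3.5}$$
Here $c_{\nu h}\neq0$ and $\varphi$ is the polar angle. The first case occurs exactly when $|q|^{\nu-2}e^{ih\varphi}$ is a polynomial. Thus $\widehat a$ is a polynomial only if $a=0$.

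The kernel of a classical operator $K$ of negative integer order is smooth off the diagonal, and
$$K\sim A+L\log|q|,\qquad A=\sum_{j\ge-1}A_j(\mu,q),\quad L=\sum_{j\ge0}L_j(\mu,q),\qquad q\to0;\tag{3.6}$$
see [T, Chapter 7]. The functions $A_j,L_j$ are smooth for $q\neq0$ and homogeneous of degree $j$ in $q$. Moreover, *the $L_j$ are polynomials in $q$*.

We say that $K$ is *polynomial in degree $j$* if $L_j=0$ and $A_j$ is a polynomial in $q$. The operator $K$ has order at most $-\nu$ over an open set if and only if, at all $\mu$ in this set, it is polynomial in all degrees below $\nu-2$. Its term of degree $\nu-2$ then equals $\widehat a$ modulo polynomials, where $a(\mu,\cdot)$ is its symbol of order $-\nu$. Under composition, orders add and principal symbols multiply.

At a fixed $\mu$ we treat (3.6) as a formal series and compute with it on each ray in the $q$-plane. On a ray, $A$ and $L$ belong to the field of formal Laurent series in $|q|$. Quotients are allowed to be undefined on finitely many lines through the origin. The operations $K^*$ and $K''$ on series are defined by (3.4).

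## 4. Proof of Theorem 2.1

*4.1. The logarithmic term.* Let $v\in\mathcal V$ have a non-zero tail, with $v^0$ of degree $-n-1$. Put
$$\Phi=Xv^0,\qquad \Omega=\{\mu\in\mathcal O:\ \Phi(\mu,\cdot)\not\equiv0\}.$$
By Subsection 3.2, $\Omega$ is open and non-empty. Fix $\mu\in\Omega$ and write $T\sim A+L\log|q|$. By (3.3) and Lemma 3.1,
$$T''\ \text{ has order }-2n\text{ and principal symbol }\ \Phi^2/2.\tag{4.1}$$
The mean of $\Phi^2$ over the circle is positive. Hence (3.5), with $\nu=2n$ and $h=0$, shows that
$$L\ne0.\tag{4.2}$$
This series serves as our reference wave.

From now on $v\in\mathcal V_0$. For a series $K$ of the form (3.6), put
$$\mathcal NK=\begin{cases}\sum_jL_j(q),& n\text{ even},\\[2pt] \sum_j\frac12\big(A_j(q)-(-1)^jA_j(-q)\big),& n\text{ odd}.\end{cases}$$
The operation $\mathcal N$ annihilates polynomials and commutes with $K\mapsto K''$. It also commutes with multiplication by a series of homogeneous rational functions of $q$, because such a function of degree $j$ has parity $(-1)^j$.

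Consider real, even symbols $a$ of degree $-n$ which contain only harmonics $|h|\le n-1$. By (1.4), $\Phi(\mu,\cdot)$ is such a symbol. For these symbols (3.5) gives, modulo polynomials,
$$\widehat a=M_a\log|q|\quad(n\text{ even}),\qquad \widehat a=M_a\quad(n\text{ odd}),\qquad M_a:=\mathcal N\widehat a.\tag{4.3}$$
The function $M_a$ is real, even, and homogeneous of degree $n-2$. It is a trigonometric polynomial on the circle, and the map $a\mapsto M_a$ is injective. In particular, the lowest term of $\mathcal NT$ is $M:=M_\Phi\ne0$.

**Lemma 4.1.** *(a) If $n\ge2$, then $A_0$ is a constant, $\operatorname{Im}A_0>0$, and the term of degree zero in $T''$ is $\operatorname{Im}A_0$. If $n=1$, then $\operatorname{Im}L_0<0$.*

*(b) The series $J=\operatorname{Im}(A\overline L)$ is non-zero. Its lowest term is a trigonometric polynomial on the circle.*

*Proof.* (a) For $n\geq3$ the term of degree zero in $T$ is a constant. For $n=2$ it is a constant plus a real multiple of $\log|q|$. In both cases $|T|\le C(1+|\log|q||)$, so $T^*T$ has a continuous kernel. By (3.3),
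$$\operatorname{Im}A_0=T''\big|_{\theta=\omega=\mu}\ge\frac1{8\pi^2}\int_{\mathbb S^2}|f(\theta,\mu)|^2d\theta .$$
The integral is positive, since $\Phi(\mu,\cdot)\not\equiv0$ implies that $f(\cdot,\mu)$ is not smooth at $\mu$.

For $n=1$, $\Phi^2$ is a positive multiple of $|b|^{-2}$, whose transform is $-(2\pi)^{-1}\log|q|$. The claim follows from (4.1).

(b) For $n=1$ the lowest term of $J$ is $-M\operatorname{Im}L_0$.

Let $n\ge2$, and let $L_p$ be the lowest term of $L$. If $\operatorname{Im}(A_0\overline{L_p})\not\equiv0$, we are done. Otherwise $L_p$ is not real, by (a). Then $n$ is odd, because $L_p=M$ for even $n$. The terms of $J$ of degree below $p+n-2$ are polynomials. The term of degree $p+n-2$ is $-M\operatorname{Im}L_p$ plus a polynomial. It is non-zero, as one sees by applying $\mathcal N$. $\square$

*4.2. The two expansions are proportional.* Let $v_1,v_2$ be as in Theorem 2.1. Since the statement is symmetric, we may assume that $v_2^0$ decays at least as fast as $v_1^0$. Let $n,\Phi,\Omega,M$ refer to $v_1$. Let $\Phi_2$ be the symbol of order $-n$ of $T_2$, which may a priori be zero. Write $T_k\sim A^{(k)}+L^{(k)}\log|q|$.

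**Lemma 4.2.** *We have $v_2^0=\pm v_1^0$. If $v_2^0=v_1^0$, then at each $\mu\in\Omega$ the expansions satisfy*
$$T_2=m\,T_1,\qquad m=\exp\Big(i\sum_{j\ge1}\chi_j(\mu,q)\Big),\tag{4.4}$$
*where $\chi_j$ is a real rational function of $q$, homogeneous of degree $j$. If $n=1$, all $\chi_j$ are polynomials.*

*Proof.* Fix $\mu\in\Omega$. Comparing the powers of $\log|q|$ in $|T_1|^2=|T_2|^2$, we find that the series
$$|L^{(k)}|^2,\qquad \operatorname{Re}\big(A^{(k)}\overline{L^{(k)}}\big),\qquad |A^{(k)}|^2\tag{4.5}$$
do not depend on $k$. Hence $J_k=\operatorname{Im}(A^{(k)}\overline{L^{(k)}})$ satisfy $J_1^2=J_2^2$.

Let $a_1,a_2$ be the lowest terms of $J_1,J_2$, restricted to the circle. They are smooth and $a_1^2=a_2^2$. By Lemma 4.1(b), $a_1$ has finitely many zeros, each of finite order. Therefore $a_2/a_1$ extends continuously to the circle, and equals a constant $\sigma=\pm1$. On each ray where $a_1\ne0$ we have $J_2+\sigma J_1\ne0$, and so $J_2=\sigma J_1$.

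Put $\widetilde T_2=T_2$ if $\sigma=1$, and $\widetilde T_2=-\overline{T_2}$ if $\sigma=-1$. Write $\widetilde T_2\sim\widetilde A+\widetilde L\log|q|$. Then
$$\widetilde A\,\overline{\widetilde L}=A^{(1)}\overline{L^{(1)}}.$$
By (4.2) we can define $m=\widetilde L/L^{(1)}$. By (4.5), $m\overline m=1$. It follows that $\widetilde A=mA^{(1)}$, and thus $\widetilde T_2=mT_1$.

As a unimodular quotient of power series, $m$ has the form $m_0+m_1+\dots$, with $m_j$ rational and homogeneous of degree $j$, and $|m_0|=1$. Applying $\mathcal N$ and comparing terms of degree $n-2$, we obtain
$$\sigma M_{\Phi_2}=m_0M .$$
So $m_0$ is real. Being rational, it is a constant $\pm1$. By the injectivity in (4.3), $\Phi_2(\mu,\cdot)=\sigma m_0\Phi(\mu,\cdot)$.

In particular, Lemma 4.1(a) applies to $T_2$ at $\mu$, with the same $n$. Its inequalities are unchanged under $T\to-\overline T$ and are reversed under $T\to-T$. Hence $m_0=1$, and
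$$\Phi_2(\mu,\cdot)=\sigma\,\Phi(\mu,\cdot).$$

Thus $\Phi_2^2=\Phi^2$ over $\Omega$. Analyticity and the injectivity of $X$ give $v_2^0=\pm v_1^0$. If $v_2^0=v_1^0$, then $\sigma=1$ at every $\mu\in\Omega$, and (4.4) follows by taking the formal logarithm of $m$. Finally, if $n=1$, then $L^{(1)}_0\ne0$, so $m$ is a power series. $\square$

*4.3. Restrictions imposed by unitarity.* From now on $v_2^0=v_1^0$. Put $D=T_2-T_1$. By (3.3) and Lemma 3.1,
$$2D''=T_2^*D+D^*T_1+\text{a smoothing operator}.\tag{4.6}$$
Suppose that $m\ne1$ at some point of $\Omega$. Let $d$ be the least $j$ such that $\chi_j(\mu,\cdot)\not\equiv0$ for some $\mu\in\Omega$.

**Lemma 4.3.** *Let $j\le d+n-1$ and $\mu\in\Omega$. If $j$ is even, then $\chi_j=0$. If $j$ is odd, then $\chi_j$ is a polynomial. In particular, $d$ is odd.*

*Proof.* We use induction on $j$, simultaneously for all $\mu\in\Omega$. There is nothing to prove for $j<d$. Let $d\le j\le d+n-1$, and write
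$$m_*=\exp\Big(i\sum_{k<j}\chi_k\Big),\qquad D=(m_*-1)T_1+E,\qquad E=(m-m_*)T_1.\tag{4.7}$$
By the induction hypothesis, $m_*-1$ is a power series with no terms of degree below $d$. Moreover, $\overline{m_*(-q)}=m_*(q)$. Therefore, by (3.4),
$$D''=(m_*-1)T_1''+E''.\tag{4.8}$$
Also, $m-m_*=i\chi_j+{}$terms of higher degree.

The series $T_1$ is polynomial in degrees below $n-2$. So $(m_*-1)T_1$ is polynomial in degrees below $d+n-2$. The series $E$ has no terms of degree below $j-1$. Since $j-1\le d+n-2$, the operator $D$ has order at most $-j-1$ over $\Omega$.

By (4.6), $D''$ has order at most $-j-1-n$ over $\Omega$. That is, $D''$ is polynomial in all degrees up to $j+n-2$. By (4.1), $(m_*-1)T_1''$ is polynomial in degrees below $d+2n-2$, and $j+n-2<d+2n-2$. Hence
$$E''\ \text{ is polynomial in all degrees }\le j+n-2.\tag{4.9}$$

Let $j$ be even. The term of degree $j+n-2$ in $\mathcal NE''$ is $(i\chi_jM)''=\chi_jM$. It vanishes by (4.9), so $\chi_j=0$.

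Let $j$ be odd. If $n=1$, then $\chi_j$ is a polynomial by Lemma 4.2. If $n\ge2$, then by Lemma 4.1(a) the term of degree $j$ in $E''$ is $i\chi_j\operatorname{Im}A_0^{(1)}$, with $\operatorname{Im}A_0^{(1)}>0$. So $\chi_j$ is a polynomial by (4.9). $\square$

At each $\mu\in\Omega$ define
$$P=i\chi_d(\mu,-i\partial_b).$$
Since $d$ is odd, $P$ is a homogeneous differential operator with real constant coefficients. Modulo polynomials, $\widehat{Pa}=i\chi_d\,\widehat a$.

By Lemma 4.3, $D=(m-1)T_1$ is polynomial in degrees below $d+n-2$. Its term of degree $d+n-2$ is $i\chi_d\widehat\Phi$ modulo polynomials. Thus
$$D\ \text{ has order }-d-n\text{ over }\Omega,\text{ with principal symbol }P\Phi.\tag{4.10}$$

**Lemma 4.4.** *We have $d=1$.*

*Proof.* Fix $\mu\in\Omega$ with $\chi_d\ne0$. We use (4.7), (4.8) with $j=d+n$, as Lemma 4.3 permits, and compare the logarithmic terms of degree $d+2n-2$.

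By (4.6) and (4.10), the term of this degree in $D''$ is the transform of $\Phi\,P\Phi$, modulo polynomials. By (4.1), the corresponding term in $(m_*-1)T_1''$ is the transform of $\frac12P(\Phi^2)$.

The series $E''$ has no logarithmic term of this degree. To see this, note that the coefficient of $\log|q|$ in $E$ is $(m-m_*)L^{(1)}$. For odd $n$, the series $L^{(1)}$ has no terms of degree below $n-1$, so this coefficient starts in degree at least $d+2n-1$. For even $n$, its term of degree $d+2n-2$ is $i\chi_{d+n}M$. In that case $(i\chi_{d+n}M)''=0$, because $d+n$ is odd.

Consequently,
$$\text{the transform of }\ P(\Phi^2)-2\Phi\,P\Phi\ \text{ contains no logarithm.}\tag{4.11}$$

Put $z=b_1+ib_2$, and write $z^{-\alpha}\bar z^{-\beta}$ for $|b|^{-\alpha-\beta}e^{i(\beta-\alpha)\varphi}$. The highest harmonic of $\Phi(\mu,\cdot)$ is $c\,z^{-\alpha}\bar z^{-\beta}$, where
$$c\ne0,\qquad \alpha+\beta=n,\qquad 0\le\beta-\alpha\le n-1.$$
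In particular, $\alpha,\beta>0$. Write $P=\sum_lp_l\,\partial_z^{d-l}\partial_{\bar z}^{\,l}$, and let $k$ be the largest index with $p_k\ne0$. Since $P$ is real and $d$ is odd, $k>d/2$.

The symbol in (4.11) has degree $-2n-d$. Its harmonic with number $h=2(\beta-\alpha)+2k-d$ has the coefficient
$$-p_kc^2\big[(2\alpha)_{d-k}(2\beta)_k-2(\alpha)_{d-k}(\beta)_k\big],\tag{4.12}$$
where $(t)_k=t(t+1)\cdots(t+k-1)$. The number $h$ is odd and $0<h\le2n+d-2$. So this harmonic falls under the first case of (3.5), and (4.11) forces (4.12) to vanish.

If $d\ge3$, then $k\ge2$. In that case $(2\beta)_k>2(\beta)_k$ and $(2\alpha)_{d-k}\ge(\alpha)_{d-k}>0$, so (4.12) is not zero. Hence $d=1$. $\square$

*4.4. The translation.* We claim that there is $y\in\mathbb R^3$ such that
$$\chi_1(\mu,q)=y\cdot q\qquad\text{for all }\mu\in\Omega.\tag{4.13}$$
If $\chi_1\equiv0$, take $y=0$. Otherwise $d=1$ and $\chi_1=y(\mu)\cdot q$, with $y(\mu)\in\mu^\perp$. By (4.10) and (P),
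$$Xw(\mu,b)=y(\mu)\cdot\nabla_b\Phi(\mu,b),\qquad\mu\in\Omega,$$
where $w$ is the term of degree $-n-2$ in the tail of $v_2-v_1$. The two components of $\nabla_b\Phi(\mu,\cdot)$ are linearly independent, since $\Phi(\mu,\cdot)$ is non-zero and decays. Hence $y(\mu)$ is continuous. Taking transforms, we get
$$\mathcal N\widehat{Xw}(\mu,q)=i\,(y(\mu)\cdot q)\ \mathcal N\widehat{Xv_1^0}(\mu,q).\tag{4.14}$$

For a given $q\ne0$, the value $\mathcal N\widehat{Xw}(\mu,q)$ does not depend on $\mu\perp q$. Indeed, let $\zeta$ be smooth, zero near the origin and equal to one near infinity. On the plane $\mu^\perp$, the oscillatory integral $-(8\pi^2)^{-1}\int_{\mathbb R^3} e^{-iqx}\zeta w\,dx$ differs from $\widehat{Xw}(\mu,q)$ by a smooth function. This integral does not involve $\mu$, and $\mathcal N$ uses only its expansion along the line $\mathbb Rq$. The same reasoning applies to $v_1^0$.

Now take $q=\mu\times\mu'$ in (4.14). We obtain
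$$(y(\mu)-y(\mu'))\cdot(\mu\times\mu')=0,\qquad\mu,\mu'\in\Omega,\tag{4.15}$$
first on the dense set where $M(\mu,\mu\times\mu')\ne0$, and then everywhere by continuity.

Choose non-parallel $\mu_1,\mu_2\in\Omega$. By (4.15), there is $y\in\mathbb R^3$ whose projections on $\mu_1^\perp$ and $\mu_2^\perp$ are $y(\mu_1)$ and $y(\mu_2)$. Again by (4.15), $y(\mu)-y$ is orthogonal to $\mu\times\mu_1$ and $\mu\times\mu_2$. These vectors span $\mu^\perp$ for a dense set of $\mu$. This proves (4.13).

*4.5. End of the proof.* Replace $v_1$ by $v_1(\cdot+y)$. This changes neither $v_1^0$ nor (2.1). By (1.5), it replaces $m$ by $me^{-iy\cdot q}$, so that now $\chi_1=0$ throughout $\Omega$. By Lemma 4.4, $m=1$ throughout $\Omega$. Thus the expansion of $T_2-T_1$ vanishes at every $\mu\in\Omega$.

Suppose that the tail of $v_2-v_1$ has a first non-zero term $w$. Then (P) gives $Xw=0$ over $\Omega$, which contradicts Subsection 3.2. Since (1.3) converges, it follows that $v_2=v_1$ for large $|x|$.

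By Lemma 3.1, $T_2-T_1$ is now real-analytic on $\mathbb S^2\times\mathbb S^2$. Its Taylor series at $(\mu,\mu)$ vanishes for $\mu\in\Omega$. Hence $T_2=T_1$, and Theorem 2.1 follows.

## 5. Proofs of Theorems 2.2 and 2.3

The next lemma is contained in [W] for real potentials. We give the argument in order to include absorption.

**Lemma 5.1.** *If $v_1,v_2\in\mathcal V$ have the same tail and $T_1=T_2$, then $v_1=v_2$ almost everywhere.*

*Proof.* Let $v_1=v_2$ outside a ball $B$. By (3.1) and (3.2),
$$\int_B(v_2-v_1)\,u_1u_2\,dx=0\tag{5.1}$$
whenever $u_k$ is in the range of $\Psi_{v_k}$, $k=1,2$.

Let $g\in L^2(B)$ annihilate the range of $\Psi_{v_k}$. Then $\mathcal F_{v_k}g=0$ by (3.1). The function $\psi=R_0(I+v_kR_0)^{-1}g$ solves $(-\Delta+v_k-1)\psi=g$, and vanishes outside $B$ by (R). By Green's formula, $g$ annihilates every $H^2(B)$ solution of (1.1) with $v=v_k$.

By the Hahn–Banach theorem, (5.1) therefore holds for all such solutions $u_1,u_2$. For bounded complex potentials in dimension three, their products span a dense subspace of $L^1(B)$; see [SU], [N1]. Hence $v_1=v_2$. $\square$

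Theorem 2.2 follows from Theorem 2.1, formula (1.5) and Lemma 5.1.

To prove Theorem 2.3, fix $\mu\in\Omega$ and write $T_1\sim A+L\log|q|$. We have $L\ne0$ by (4.2), which was obtained without (1.4). By Lemma 3.1, the kernels $\delta_k=T_k-T_1$, $k=2,3$, are real-analytic. Comparing powers of $\log|q|$ in $|T_1+\delta_k|^2=|T_1|^2$, we get
$$\delta_k\overline L+\overline{\delta_k}L=0,\qquad \delta_k\overline A+\overline{\delta_k}A+|\delta_k|^2=0.$$
Multiplying the second equation by $L$ and using the first gives
$$\delta_k\,\big(\overline AL-A\overline L-\overline L\delta_k\big)=0.$$
So the Taylor series of $\delta_k$ at $(\mu,\mu)$ is either zero or $(\overline AL-A\overline L)/\overline L$. Consequently, one of $\delta_2$, $\delta_3$, $\delta_2-\delta_3$ has zero Taylor series, and thus vanishes identically. Lemma 5.1 now gives Theorem 2.3.

## Appendix

Here we prove Lemma 3.1. Let $\Pi_l$ be the projection on the spherical harmonics of degree $l$. It suffices to show that, for each $v\in\mathcal V$ and each ball $B$, there are $C,\varepsilon>0$ with
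$$\|\Pi_l\mathcal F_vg\|\le Ce^{-\varepsilon l}\|g\|,\qquad g\in L^2(B).\tag{A.1}$$
Indeed, (3.1) then gives the same bound for $\Psi_v\Pi_l:L^2(\mathbb S^2)\to L^2(B)$. In view of (3.2), both operators $K$ in Lemma 3.1 satisfy $\|\Pi_lK\Pi_{l'}\|\le C'e^{-\varepsilon'(l+l')}$. Their kernels are therefore real-analytic [S].

Fix $g\in L^2(B)$, and put $\phi=(I+vR_0)^{-1}g$, $\psi=R_0\phi$. Let $r$ be large. Let $u=v$ for $|x|>r$ and $u=0$ otherwise. Let $\zeta$ be a smooth radial function, equal to zero for $|x|\le r+1$ and to one for $|x|\ge r+2$. Put $\phi_1=(-\Delta-1)(\zeta\psi)$. Since $(1-\zeta)\psi$ has compact support, we have $\gamma\phi_1=\gamma\phi$ and $R_0\phi_1=\zeta\psi$. Hence
$$(I+uR_0)\phi_1=h,\qquad h=-2\nabla\zeta\cdot\nabla\psi-\psi\Delta\zeta .$$
The operators $\gamma$ and $R_0$ commute with rotations. So, for $Q\in SO(3)$,
$$(\mathcal F_vg)\circ Q=\gamma\big(I+(u\circ Q)R_0\big)^{-1}(h\circ Q).\tag{A.2}$$

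By (1.2), the map $Q\mapsto|x|^2\,u\circ Q$ is real-analytic with values in $L^\infty$. By elliptic regularity, $\psi$ is real-analytic near the support of $\nabla\zeta$. Since $\zeta$ is radial, $Q\mapsto h\circ Q$ is real-analytic with values in $L^2_s$. The inverse in (A.2) exists because $u\circ Q\in\mathcal V$. Thus (A.2) is a real-analytic function of $Q$ with values in $L^2(\mathbb S^2)$.

Cauchy's estimates give $\|\Delta_{\mathbb S^2}^k\mathcal F_vg\|\le C_g^{2k+1}(2k)!$ for all $k$. Hence $\|\Pi_l\mathcal F_vg\|$ decays exponentially in $l$. It follows that $L^2(B)$ is the union of the closed, convex, symmetric sets
$$\{g:\ \|\Pi_l\mathcal F_vg\|\le Ne^{-l/N}\ \text{for all }l\},\qquad N=1,2,\dots$$
By Baire's theorem, one of these sets contains a ball centered at zero. This gives (A.1).
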